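\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bT}{\mathbf T}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\WF}{\operatorname{WF}_h}
\newcommand{\sgn}{\operatorname{sgn}}

\title[An unconditional two term Kuznecov formula]{An unconditional two term Kuznecov formula and the sharp constant for period integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kuznecov sum $N(\lambda)$ adds up the squared integrals of Laplace eigenfunctions over a submanifold $H$ of codimension $k$. We prove
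\[
N(\lambda)\sim C_{H,M}\lambda^k+Q(\lambda)\lambda^{k-1}+o(\lambda^{k-1})
\]
with no hypothesis on the geodesic flow and no additive constant. The submanifold need only be $C^1$ with tangent planes of bounded variation. This includes $C^{1,1}$, and the formula fails in $C^{1,\alpha}$ for every $\alpha<1$. Wyman and Xi obtained the formula, up to a constant, for smooth $H$ with countably many looping times.

We also express the best constant in the period bound for quasimodes in terms of the first return map. This gives necessary and sufficient conditions for a little-$o$ improvement of that bound, and we give such a condition for the remainder as well. In the real analytic case the bound is saturated exactly when the return map has an invariant $L^1$ measure. We show that this equivalence is false in the smooth case.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth closed Riemannian manifold of dimension $n\ge2$, with an orthonormal basis of eigenfunctions $\Delta_ge_j=-\lambda_j^2e_j$. Let $H$ be a closed embedded submanifold of dimension $d$ and codimension $k=n-d\geq1$. For smooth $H$, Zelditch \cite{Zel} proved
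\begin{equation}\label{zel}
N(\lambda):=\sum_{\lambda_j\le\lambda}\Big|\int_He_j\,dV_H\Big|^2=C_{H,M}\lambda^k+O(\lambda^{k-1}),
\end{equation}
where $C_{H,M}=(2\pi)^{-k}\vol(H)\vol(B^k)$. In particular each period is $O(\lambda_j^{(k-1)/2})$. Dynamical conditions which improve this bound are given in \cite{Wy,CGT,CG1}, and quantitative results are in \cite{CG2}.

When $H$ is a point, Safarov \cite{Saf,SV} found an oscillating second term in \eqref{zel}, built from the geodesic loops. Wyman and Xi \cite{WX} extended this to smooth submanifolds. Their second term is a sum over looping times, and their formula contains an undetermined constant when $k=1$. As quoted in \cite{KWX,Ch}, their theorem assumes that the set of looping times is countable. The arXiv version of \cite{WX} omits this assumption, but Proposition \ref{smooth ex} below shows that a formula of that shape cannot do without one.

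Two special cases have been treated since. Kaloshin, Wyman and Xi \cite{KWX} showed that the second term vanishes for generic metrics. Chang \cite{Ch} removed the countability assumption when the looping directions have measure zero, and removed the constant when there is no oscillating term. For nonsmooth $H$ we know only of Xi's one term formula \cite{Xi}, whose remainder is $o(\lambda^k)$.

This paper proves the two term formula in general, under a regularity assumption which is sharp on the H\"older scale. It also replaces the sufficient conditions of \cite{WX} by necessary and sufficient ones.

\subsection{Statement of Results}\

\noindent\textbf{Notation.} We write $\widehat\chi(t)=\int e^{-ist}\chi(s)\,ds$, $\langle s\rangle=(1+|s|^2)^{1/2}$ and $c=kC_{H,M}$. The geodesic flow on $S^*M$ is $G^t$. We put $X=SN^*H$ and give it the measure $d\mu=dV_H\,d\omega$, so that $c=(2\pi)^{-k}\mu(X)$.

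\medskip

We say $H$ has \emph{finite total curvature} if each of its points has smooth coordinates $(x',x'')\in\R^d\times\R^k$ in which $H$ is a graph $x''=\phi(x')$, with $\phi\in C^1$ and $\nabla\phi\in BV$. Examples are $C^{1,1}$ submanifolds, $C^1\cap W^{2,1}$ submanifolds, and $C^1$ hypersurfaces which are convex in local coordinates. We assume this from now on.

A $BV$ function is differentiable in the mean almost everywhere \cite[\S6.1]{EG}. Integrating along rays, $\phi$ has an approximate second order Taylor expansion almost everywhere. By \cite{LT}, it then agrees with a $C^2$ function off a set of arbitrarily small measure. So we may fix disjoint compact sets $E_i$ covering almost all of $H$, and $C^2$ graphs $H_i\supset E_i$ tangent to $H$ along $E_i$. For $z\in X$ over $E_i$ we set $T_zX=T_z(SN^*H_i)$. Up to null sets this does not depend on the choices.

A \emph{loop} is a pair $(z,t)$ with $t>0$, such that $z$ and $G^tz$ lie in $X$ over $\bigcup E_i$ and
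\begin{equation}\label{tangent}
dG^t(T_zX)=T_{G^tz}X.
\end{equation}
Let $J(z,t)$ be the Jacobian of this linear map with respect to $\mu$. Let $m(z,t)$ be the number of focal points of $H$ on the geodesic at times in $(0,t]$, counted with multiplicity. Short chords of $H$ are nearly tangent to $H$, so all loops have $t\geq t_0$ for some $t_0>0$. Define a complex measure $q$ on $(0,\infty)$ by
\[
\int\varphi\,dq=(2\pi)^{-k}\int_X\ \sum_{t:\,(z,t)\text{ is a loop}}\varphi(t)\,(-i)^{m(z,t)}\sqrt{J(z,t)}\ d\mu(z).
\]
Extend it to $\R$ by $q(\{0\})=0$ and $q(-E)=\overline{q(E)}$, and set
\begin{equation}\label{Qdef}
Q(\lambda)=\int\frac{e^{i\lambda t}}{it}\,dq(t).
\end{equation}
This tempered distribution is a bounded function, by Proposition \ref{nice}. The second term in \cite{WX} is the contribution of the atoms of $q$.

\begin{theorem}\label{main}
If $H$ has finite total curvature, then
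\[
N(\lambda)\sim C_{H,M}\lambda^k+Q(\lambda)\lambda^{k-1}+o(\lambda^{k-1}).
\]
That is, there is a function $\epsilon(\lambda)$ decreasing to $0$ such that
\[
Q(\lambda-\epsilon(\lambda))-o(1)\le\frac{N(\lambda)-C_{H,M}\lambda^k}{\lambda^{k-1}}\le Q(\lambda+\epsilon(\lambda))+o(1).
\]
\end{theorem}

The next result measures the jumps of $N$. Put
\[
\kappa=\lim_{\epsilon\to0}\limsup_{\lambda\to\infty}\ \lambda^{1-k}\sup_\psi\Big|\int_H\psi\,dV_H\Big|^2,
\]
where $\psi$ runs over the $L^2$-normalized sums of eigenfunctions with $|\lambda_j-\lambda|\le\epsilon$. Thus $\kappa=0$ exactly when all quasimodes with shrinking spectral support have periods $o(\lambda^{(k-1)/2})$.

Let $\bT(z)\in[t_0,\infty]$ be the first loop time of $z$, and let $\Phi(z)=G^{\bT(z)}z$. Following Safarov, for $\Im\zeta\geq0$ we define an operator on $L^2(X)$ by
\[
U_\zeta f=e^{i\zeta\bT}(-i)^m\sqrt J\ f\circ\Phi.
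\]
Here $m$ and $J$ are evaluated at $(z,\bT(z))$, and $U_\zeta f=0$ where $\bT=\infty$.

\begin{theorem}\label{constant}
We have
\[
\kappa=(2\pi)^{1-k}\sup\ \limsup_{j\to\infty}\Big|\int_Xf_j\,d\mu\Big|^2,
\]
where the supremum is over all sequences $\tau_j\to+\infty$ and $f_j\in L^2(X)$ with
\begin{equation}\label{admissible}
\int_X\bT|f_j|^2\,d\mu\le1,\qquad\|U_{\tau_j}f_j-f_j\|\to0.
\end{equation}
If $\kappa=0$, then Theorem \ref{main} holds with `$=$' in place of `$\sim$'. If $\kappa>0$, no such equality holds with a uniformly continuous function in place of $Q$.
\end{theorem}

\begin{theorem}\label{zero}
We have $N(\lambda)=C_{H,M}\lambda^k+o(\lambda^{k-1})$ if and only if
\[
\lim_{\lambda\to\infty}\int\varphi(t)e^{i\lambda t}\,dq(t)=0\qquad\text{for every }\varphi\in C_c^\infty(\R).
\]
\end{theorem}

Taking $q=0$ recovers Chang's theorem. We do not obtain a rate for the $o(\cdot)$ terms. When $\kappa>0$, we also do not decide whether individual eigenfunctions saturate the period bound.

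Theorems \ref{main} and \ref{zero} are reduced to three propositions in Section \ref{TAUB}, and Theorem \ref{constant} is proved in Section \ref{CONST}. The propositions are proved in Sections \ref{ZERO}--\ref{NICE}. Since the measure on $H$ is not a Lagrangian distribution, the symbol calculus used in \cite{WX} is unavailable. At time zero we combine the heat kernel with a compactness argument. At other times we prove an $L^2$ version of stationary phase for $C^2$ phases. This version is stable under cutting $H$ into the pieces $E_i$.

\subsection{Implications of the main results}\label{implications}

An \emph{invariant density} is a nonzero $\varrho\geq0$ in $L^1(X)$ with $\varrho=J\,\varrho\circ\Phi$ where $\bT<\infty$, and $\varrho=0$ elsewhere. In the setting of \cite{WX}, $\kappa=0$ if there is none. For points, this is due to Sogge and Zelditch \cite{SZ} and Galkowski \cite{Gal}.

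\begin{corollary}\label{cor}\
\begin{enumerate}
\item[(a)] If $\kappa>0$, there is an invariant density with $\int\bT\varrho\,d\mu<\infty$.
\item[(b)] Suppose $\bT$ takes countably many values off a null set. Then $\kappa$ is the maximum of $(2\pi)^{1-k}|\int f\,d\mu|^2$ over all $f$ with $\int\bT|f|^2d\mu\le1$ which solve
\[
\vartheta(\bT)\,U_0f=f
\]
for some homomorphism $\vartheta:\R\to S^1$, not necessarily continuous.
\item[(c)] If $(M,g)$ and $H$ are real analytic, then $\kappa>0$ if and only if there is an invariant density.
\end{enumerate}
\end{corollary}

When $H$ is a point, (c) is the criterion of \cite{SZ}.

\subsection{Examples}\label{examples}

For the unit circle in $\R^2/2\pi\Z^2$, almost every loop is a diameter, with $t=2$ and $J=m=1$. Theorems \ref{main} and \ref{constant} give $N(\lambda)=2\lambda-\cos2\lambda+o(1)$, as the numerics in \cite{WX} suggested.

The next examples show that the singular continuous part of $q$ matters.

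\begin{proposition}\label{smooth ex}
Each of the following occurs for a closed geodesic $H$ of a smooth metric on the two-torus.
\begin{enumerate}
\item[(i)] For every $t\ne0$ the set $X\cap G^{-t}X$ is null, yet $\kappa>0$. In particular $N(\lambda)-C_{H,M}\lambda$ has no limit.
\item[(ii)] A positive measure set of normal geodesics are closed, and there is an invariant density with $\int\bT\varrho\,d\mu<\infty$. Yet $N(\lambda)=C_{H,M}\lambda+o(1)$.
\end{enumerate}
\end{proposition}

In (i) the atomic part of $q$ is zero, so $Q$ cannot be replaced by a sum over times. By (ii), Corollary \ref{cor}(c) is false for smooth metrics, and the condition in Chang's theorem is not necessary.

Wyman and Xi ask whether their averaging condition, which says $|q|([-T,T])=o(T)$ when $q$ is atomic, is strictly weaker than nonrecurrence almost everywhere. It is. Take a smooth circle diffeomorphism $\varphi$ with irrational rotation number whose unique invariant measure is singular \cite{Ar}. Give its mapping torus a metric $ds^2+g_s$, and let $H=\{s=0\}$. Then $\bT=1$, $m=0$ and $\Phi=\varphi^{\pm1}$. Every direction is recurrent by Denjoy's theorem. But $U_0$ has no nonzero fixed vector. By the mean ergodic theorem, the positive numbers $q(\{l\})=(2\pi)^{-1}\langle U_0^l1,1\rangle$ have Ces\`aro means tending to zero.

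Finally, the regularity assumption is sharp.

\begin{proposition}\label{rough ex}
There is a closed curve in $\R^2/2\pi\Z^2$, of class $C^{1,\alpha}$ for all $\alpha<1$, for which $Q$ is well defined but the conclusion of Theorem \ref{main} is false.
\end{proposition}

Continuity of the tangent planes cannot be dropped either. For a small square in the flat torus, the Euclidean heat kernel gives
\[
\int e^{-t\tau^2}dN(\tau)=(4\pi t)^{-1/2}\vol(H)+2-4/\pi+o(1).
\]
The conclusion of Theorem \ref{main} would force the constant term to vanish, because $Q$ has a bounded primitive.

\section{Proof of Theorems \ref{main} and \ref{zero}}\label{TAUB}

Let $\delta\in(0,t_0)$ be small, as specified in Section \ref{ZERO}. Fix an even Schwartz function $\rho>0$ with $\int\rho=1$ and $\supp\widehat\rho\subset(-\delta,\delta)$. We use three propositions.

\begin{proposition}\label{at zero}
If $\widehat\chi\in C_c^\infty(-\delta,\delta)$, then $N'*\chi(\lambda)=c\widehat\chi(0)\lambda^{k-1}+o(\lambda^{k-1})$. Moreover,
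\[
N*\rho(\lambda)=C_{H,M}\lambda^k+o(\lambda^{k-1}).
\]
\end{proposition}

\begin{proposition}\label{off zero}
If $\widehat\chi\in C_c^\infty(0,\infty)$, then
\[
N'*\chi(\lambda)=\lambda^{k-1}\int\widehat\chi(t)e^{i\lambda t}\,dq(t)+o(\lambda^{k-1}).
\]
\end{proposition}

\begin{proposition}\label{nice}
The function $Q$ is bounded, and $F(\lambda)=c\lambda+Q(\lambda)$ is nondecreasing. For $\zeta=\lambda+i\epsilon$ with $\epsilon>0$, put $u=(I-U_\zeta^*)^{-1}1$. Then
\begin{equation}\label{poisson}
\begin{split}
S(\zeta)&:=(2\pi)^{k-1}\int\frac{\epsilon^2\,dF(s)}{\epsilon^2+(\lambda-s)^2}\\
&=\frac\epsilon2\int_X(1-e^{-2\epsilon\bT})|u|^2\,d\mu=\epsilon\Re\int_Xu\,d\mu-\frac\epsilon2\mu(X).
\end{split}
\end{equation}
\end{proposition}

Conjugating Proposition \ref{off zero} covers negative times. A partition of unity in $t$ then gives
\begin{equation}\label{all chi}
N'*\chi(\lambda)=\lambda^{k-1}F'*\chi(\lambda)+o(\lambda^{k-1})\qquad\text{whenever }\widehat\chi\in C_c^\infty(\R).
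\end{equation}
Since $\rho>0$, Proposition \ref{at zero} gives $N(\lambda+1)-N(\lambda)=O(\lambda^{k-1})$, and hence \eqref{zel}. So the nondecreasing functions
\[
N_\lambda(s)=\lambda^{1-k}\big(N(\lambda+s)-C_{H,M}\lambda^k\big),\qquad F_\lambda(s)=cs+Q(\lambda+s)
\]
are $O(\langle s\rangle^k)$, uniformly for $\lambda\geq1$.

By Helly's theorem, any sequence $\lambda\to\infty$ has a subsequence along which they converge almost everywhere, say to $N_\infty$ and $F_\infty$. By \eqref{all chi}, $N_\infty-F_\infty$ is constant. We have $Q*\rho=0$, so $F_\infty*\rho(0)=0$. Proposition \ref{at zero} gives $N_\infty*\rho(0)=0$. Thus the constant is zero, and
\begin{equation}\label{L1}
N_\lambda-F_\lambda\to0\quad\text{in }L^1_{\rm loc}(\R).
\end{equation}
For fixed $\epsilon>0$, monotonicity now gives
\[
N_\lambda(0)\le\frac1\epsilon\int_0^\epsilon N_\lambda\le F_\lambda(\epsilon)+o(1),
\]
and likewise $N_\lambda(0)\geq F_\lambda(-\epsilon)-o(1)$. Letting $\epsilon$ decrease slowly with $\lambda$ proves Theorem \ref{main}.

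By \eqref{L1} and monotonicity, $N_\lambda(0)\to0$ if and only if every limit $F_\infty$ equals $cs$. This happens if and only if $Q*\chi(\lambda)\to0$ whenever $\widehat\chi\in C_c^\infty$. Since $Q*\chi(\lambda)=\int\widehat\chi(t)(it)^{-1}e^{i\lambda t}dq(t)$ and $q$ vanishes near $0$, Theorem \ref{zero} follows.

\section{Proof of Theorem \ref{constant}}\label{CONST}

The supremum over $\psi$ in the definition of $\kappa$ is the $dN$-measure of $[\lambda-\epsilon,\lambda+\epsilon]$. So by \eqref{L1} and monotonicity,
\[
\kappa=\lim_{\epsilon\to0}\limsup_{\lambda\to\infty}\big(F(\lambda+\epsilon)-F(\lambda-\epsilon)\big).
\]
The last two assertions of the theorem follow from this, Theorem \ref{main} and the definition of $\kappa$. As $F(s+1)-F(s)$ is bounded, we also get
\[
\kappa':=(2\pi)^{k-1}\kappa=\lim_{\epsilon\to0}\limsup_{\lambda\to\infty}S(\lambda+i\epsilon).
\]
We must show that the supremum in the theorem is $\kappa'$.

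Suppose \eqref{admissible} holds. Fix $\epsilon>0$ and take $\zeta=\tau_j+i\epsilon$. Then $U_\zeta=e^{-\epsilon\bT}U_{\tau_j}$, and $\|u\|$ is bounded in $j$. Hence
\[
\int f_j\,d\mu=\langle(I-U_\zeta)f_j,u\rangle=\langle(1-e^{-\epsilon\bT})f_j,u\rangle+o(1).
\]
The inequality $\tanh(x/2)\le x/2$ says that $(1-e^{-x})^2/x\le(1-e^{-2x})/2$. By Cauchy--Schwarz and \eqref{poisson},
\[
\big|\langle(1-e^{-\epsilon\bT})f_j,u\rangle\big|^2\le\int\frac{(1-e^{-\epsilon\bT})^2}{\bT}|u|^2\,d\mu\le S(\zeta).
\]
Letting $j\to\infty$ and then $\epsilon\to0$ shows that the supremum is at most $\kappa'$.

For the converse, assume $\kappa'>0$. Choose a sequence $\zeta=\tau+i\epsilon$ with $\tau\to\infty$, $\epsilon\to0$ and $S(\zeta)\to\kappa'$. Put
\[
v=\epsilon u,\qquad\gamma=1-e^{-2\epsilon\bT},\qquad f=\Big(\frac{\gamma}{2\epsilon\bT}\Big)^{1/2}v,
\]
with $f=0$ where $\bT=\infty$. By \eqref{poisson},
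\[
\int\gamma|v|^2\,d\mu=2\epsilon S(\zeta)\to0,\qquad\int\bT|f|^2\,d\mu\le S(\zeta),\qquad\Re\int v\,d\mu\to\kappa'.
\]
Since $1-(1-e^{-x})/x\le1-e^{-x}$, we have $|f-v|^2\le\gamma|v|^2$, and so $\|f-v\|\to0$. The equation for $u$ reads
\[
v-U_\tau^*v=\epsilon-U_\tau^*\big((1-e^{-\epsilon\bT})v\big),
\]
and the right side tends to zero in $L^2$. Thus $\|f-U_\tau^*f\|\to0$.

The functions $f$ are bounded in $L^2$ because $\bT\geq t_0$, and $U_\tau$ is a contraction. Therefore
\[
\|f-U_\tau f\|^2\le2\Re\langle f-U_\tau^*f,f\rangle\to0.
\]
The functions $f/\sqrt{S(\zeta)}$ then satisfy \eqref{admissible}, and the real parts of their integrals tend to $\sqrt{\kappa'}$. \qed

\section{Proof of Proposition \ref{at zero}: The singularity at zero}\label{ZERO}

Write $P=\sqrt{-\Delta_g}$ and $h=1/\lambda$, and let $\delta_H$ be $dV_H$ viewed as a distribution on $M$. Then $N'*\chi(\tau)=\langle\chi(\tau-P)\delta_H,\delta_H\rangle$. Let $\Psi_h$ be the class of compactly microlocalized semiclassical pseudodifferential operators of order zero \cite{Zw}. We write $\sigma_A$ for the principal symbol of $A$, and $p$ for a large fixed exponent.

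In a chart where $H$ is the graph of $\phi$, set
\[
\theta(x',y')=|x'-y'|+|\nabla\phi(x')-\nabla\phi(y')|+\int_0^1|\nabla\phi(y'+s(x'-y'))-\nabla\phi(y')|\,ds.
\]
Bounded variation gives $\int|\nabla\phi(y'+v)-\nabla\phi(y')|\,dy'\lesssim|v|$. Continuity gives $\theta\to0$ uniformly as $|x'-y'|\to0$. Hence
\begin{equation}\label{tilt}
\iint\Big\langle\frac{x'-y'}h\Big\rangle^{-p}\theta^j\,dx'\,dy'=\begin{cases}O(h^{d+1}),&j=1,\\o(h^{d+1}),&j=2.\end{cases}
\end{equation}

\subsection{Frequencies away from the conormal bundle}

\begin{lemma}\label{tangential}
If $B\in\Psi_h$ and $\WF(B)\cap N^*H=\emptyset$, then $\|B\delta_H\|^2=o(h^{1-k})$. The same holds with $H_i$ in place of $H$ and $f\delta_{H_i}$ in place of $\delta_H$, for $f\in C_c^1(H_i)$.
\end{lemma}

\begin{proof}
Away from $H$, $B\delta_H=O(h^\infty)$. Near $H$, in a chart and modulo $O(h^\infty)$,
\[
B\delta_H(x)=h^{-n}\int b\Big(x,\frac{x-(y',\phi(y'))}h\Big)W(y')\,dy'.
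\]
The functions $b(x,\cdot)$ are bounded in the Schwartz class. Their Fourier transforms vanish on the conormal space of $H$ at $(x',\phi(x'))$. The density $W$ is a smooth function of $(y',\phi,\nabla\phi)$, times $f$ in the second case.

Replace $\phi(y')$ by $\phi(x')+\nabla\phi(x')(y'-x')$, and $W(y')$ by $W(x')$. The result is an integral of $b(x,\cdot)$ over a plane parallel to the tangent plane, so it is zero. Estimating the error by the mean value theorem gives
\[
|B\delta_H(x)|\lesssim h^{-n}\Big\langle\frac{x''-\phi(x')}h\Big\rangle^{-p}\int\Big\langle\frac{x'-y'}h\Big\rangle^{-p}\theta(y',x')\,dy'+O(h^\infty).
\]
By Cauchy--Schwarz and \eqref{tilt}, $\|B\delta_H\|^2=o(h^{-2n}h^kh^dh^{d+1})=o(h^{1-k})$.
\end{proof}

\subsection{Frequencies near the conormal bundle}

Fix $A\in\Psi_h$ which is microlocally the identity near $N^*H\cap\{\frac14\le|\xi|\le4\}$. We require that the covectors in $\WF(A)$ be nonzero, and that over $H$ they make an angle less than $\pi/8$ with $N^*H$. Shrink each $H_i$ about $E_i$ so that the same holds over the closure of $H_i$.

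For small $t$, the kernel of $e^{-itP}$ is an oscillatory integral over $T_y^*M$ with phase $\langle\exp_y^{-1}x,\xi\rangle-t|\xi|$ and a classical amplitude of order zero (see \cite{Ho,DG}). Let $\widehat\chi\in C_c^\infty(-\delta,\delta)$ and $\tau\in[\lambda/2,2\lambda]$. Compose with $A$, integrate against $\widehat\chi(t)e^{it\tau}/2\pi$, and apply stationary phase in $(t,|\xi|)$. Modulo $O(h^\infty)$, the kernel of $\chi(\tau-P)A$ is then
\begin{equation}\label{kernel}
\tau^{n-1}K(x,y,\tau\exp_y^{-1}x),\qquad K(x,y,w)=\int_{S_y^*M}e^{i\langle w,\omega\rangle}a(x,y,\omega)\,d\omega.
\end{equation}
The amplitude $a$ depends on $\tau$ and $h$ and is bounded in $C^\infty$. It is supported where $d_g(x,y)\le2\delta$ and $(y,h\tau\omega)$ is close to $\WF(A)$. On the diagonal,
\[
a(y,y,\omega)=(2\pi)^{-n}\widehat\chi(0)\,\sigma_A(y,h\tau\omega)+O(h).
\]
The kernel of $A^*\chi(\tau-P)A$ also has the form \eqref{kernel}, with the same bounds and support.

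Suppose $y\in H$ and $w$ lies within an angle $\pi/8$ of $T_yH$. Then $\langle w,\omega\rangle$ has no critical point on the support of $a$. So $K$ and its derivatives decay rapidly in $w$ on this cone. For small $\delta$, the cone contains $\exp_y^{-1}x$ whenever $x\in H$ and $d_g(x,y)\le2\delta$. The kernels above are therefore $O(\lambda^{n-1}\langle\lambda d_g(x,y)\rangle^{-p})$ on $H\times H$.

Choose $\chi\geq0$ with $\chi\geq1$ on $[-1,1]$. Schur's test gives
\[
\|1_{[\tau,\tau+1]}(P)A(f\delta_H)\|^2\lesssim\lambda^{k-1}\|f\|_{L^2(H)}^2.
\]
(For smooth $H$, compare the cluster bound in \cite{Wy}.) The same argument applies to $H_i$, with constants depending on $i$. Summing over unit intervals, we obtain for every Schwartz function $\chi$, and for $H'=H$ or $H_i$,
\begin{equation}\label{band}
\limsup_{\lambda\to\infty}\lambda^{1-k}\big\||\chi|^{1/2}(\lambda-P)A(f\delta_{H'})\big\|^2\le C_{H'}\|f\|_{L^2(H')}^2\sup_s\langle s\rangle^2|\chi(s)|.
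\end{equation}
This remains true for any operator in $\Psi_h$ whose wave front set lies in $\WF(A)$.

\subsection{Proof of Proposition \ref{at zero}}

Take $\beta\in C_c^\infty(\frac14,4)$ equal to $1$ on $[\frac13,3]$, and put $B=\beta(hP)(I-A)$. Then $\WF(B)$ misses $N^*H$. If $\delta$ is small, Egorov's theorem provides $B'\in\Psi_h$, whose wave front set also misses $N^*H$, such that
\[
e(\tau):=\langle\chi(\tau-P)(I-A)\delta_H,\delta_H\rangle=\langle\chi(\tau-P)B\delta_H,B'\delta_H\rangle+O(h^\infty)
\]
for $\tau\in[\lambda/2,2\lambda]$. By the spectral theorem and Lemma \ref{tangential}, both the supremum and the integral of $|e|$ over this interval are $o(\lambda^{k-1})$.

Next we integrate \eqref{kernel} over $x\in H$. Let $v\in T_yH$ be the vector with coordinates $(x'-y',\nabla\phi(y')(x'-y'))$. Then $|\exp_y^{-1}x-v|\lesssim|v|\theta$ and $dV_H(x)=(1+O(\theta))\,dv$. So we may replace the integral by
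\[
\tau^{n-1}\int_{T_yH}K(y,y,\tau v)\,dv=(2\pi)^d\tau^{k-1}\int_{SN_y^*H}a(y,y,\omega)\,d\omega.
\]
By \eqref{tilt}, the error is $O(\lambda^{k-2})$ after integration in $y$. Thus
\begin{equation}\label{rough}
N'*\chi(\tau)=c\widehat\chi(0)\tau^{k-1}+O(\lambda^{k-2})+e(\tau),\qquad\lambda/2\le\tau\le2\lambda.
\end{equation}
This proves the first assertion.

For the second, put $R(\tau)=N*\rho(\tau)-C_{H,M}\tau^k$ and $R_\lambda(s)=\lambda^{1-k}R(\lambda s)$ for $s>0$. Integrating \eqref{rough} gives
\begin{equation}\label{slow}
|R_\lambda(s)-R_\lambda(1)|\lesssim|s-1|+o(1),\qquad\tfrac12\le s\le2.
\end{equation}
We identify the limits of $R_\lambda$ using the heat kernel, as Chang \cite{Ch} does for his constant. Recall that this kernel is $O(t^\infty)$ off the diagonal, and that near the diagonal it equals
\[
(4\pi t)^{-n/2}e^{-d_g(x,y)^2/4t}\big(1+O(d_g(x,y)^2+t)\big)+O(t^\infty).
\]
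For nearby $x,y\in H$, let $v$ now be the orthogonal projection of $\exp_y^{-1}x$ onto $T_yH$. In normal coordinates at $y$, both $x$ and $T_xH$ make an angle $O(\theta)$ with $T_yH$. Hence
\[
d_g(x,y)^2=|v|^2(1+O(\theta^2)),\qquad dV_H(x)=(1+O(\theta^2))\,dv.
\]
Applying \eqref{tilt} with $h=\sqrt t$ and $j=2$, we find
\[
\int e^{-t\tau^2}dN(\tau)=(4\pi t)^{-k/2}\vol(H)+o(t^{(1-k)/2}).
\]
The main term equals $\int_0^\infty e^{-t\tau^2}d(C_{H,M}\tau^k)$. Since $\rho$ is even, replacing $N$ by $N*\rho$ changes the left side by $O(t^{1-k/2})$. Integrating by parts and setting $t=r\lambda^{-2}$ gives
\begin{equation}\label{abel}
\int_0^\infty R_\lambda(s)\,2rs\,e^{-rs^2}\,ds\to0\qquad\text{for every }r>0.
\end{equation}

We claim $R(\tau)=O(\langle\tau\rangle^{k-1})$. For $k\geq2$ this follows by summing \eqref{slow} dyadically. For $k=1$, \eqref{slow} gives $|R(\lambda s)-R(\lambda)|\lesssim1+|\log s|$, and then \eqref{abel} with $r=1$ shows that $R$ is bounded.

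By the claim and \eqref{slow}, any sequence $\lambda\to\infty$ has a subsequence along which $R_\lambda$ converges locally uniformly on $(0,\infty)$. The limit is continuous and of polynomial growth. By \eqref{abel} and uniqueness for the Laplace transform, it is zero. Hence $R_\lambda(1)\to0$. \qed

\section{Proof of Proposition \ref{off zero}: The singularities off zero}\label{OFF}

\subsection{Stationary phase for $C^2$ phases}

\begin{lemma}\label{sp}
Let $\Psi(x,y)$ be real, and suppose $\partial_x^\alpha\Psi\in C^2$ and $\partial_x^\alpha b\in C^1$ on $\R^n\times\R^d$ for all $\alpha$. Suppose $b$ is supported in a sufficiently small neighborhood of a point where $\Psi_y=0$, $\det\Psi_{yy}\ne0$ and $\Psi_{xy}$ has rank $d$. Let $y(x)$ solve $\Psi_y=0$. Then
\[
\Big(\frac\lambda{2\pi}\Big)^{d/2}\int e^{i\lambda\Psi}b\,dy=\frac{e^{i\lambda\Psi+\frac{i\pi}4\sgn\Psi_{yy}}\,b}{|\det\Psi_{yy}|^{1/2}}\bigg|_{y=y(x)}+o(1)\qquad\text{in }L^2(dx).
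\]
If instead $b$ depends on $\lambda$ and its $x$-derivatives of all orders are bounded, the left side is bounded in $L^2$.
\end{lemma}

\begin{proof}
Take $\beta\in C_c^\infty(\R^d)$ equal to $1$ near $0$, and insert the cutoff $\beta(\lambda^{1/2}\Psi_y/R)$. Substitute $y=y(x)+\lambda^{-1/2}u$. Since $\Psi_{yy}$ is uniformly continuous, this part of the left side, multiplied by $e^{-i\lambda\Psi(x,y(x))}$, converges uniformly to
\[
(2\pi)^{-d/2}\,b\int e^{\frac i2\langle\Psi_{yy}u,u\rangle}\beta(\Psi_{yy}u/R)\,du,
\]
with $b$ and $\Psi_{yy}$ evaluated at $(x,y(x))$. As $R\to\infty$, this tends uniformly to the stated amplitude.

Cut the rest into dyadic pieces on which $|\Psi_y|\approx r$, where $R\lambda^{-1/2}\lesssim r\lesssim1$. Integrate by parts once in $y$. The new amplitude $b_r$ is continuous and satisfies
\[
|\partial_x^\alpha b_r|\lesssim(\lambda r^2)^{-1}r^{-|\alpha|}.
\]
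By the rank condition, for each $y$ its $x$-support has measure $O(r^d)$. The same condition shows that the $x$-gradient of $\Psi(x,y)-\Psi(x,\tilde y)$ has size $\gtrsim|y-\tilde y|$. The higher $x$-derivatives of this difference are $O(|y-\tilde y|)$. Expanding the square and integrating by parts in $x$, we get
\[
\lambda^d\Big\|\int e^{i\lambda\Psi}b_r\,dy\Big\|_{L^2}^2\lesssim\frac{\lambda^dr^d}{(\lambda r^2)^2}\iint\langle\lambda r(y-\tilde y)\rangle^{-d-1}\,dy\,d\tilde y\lesssim(\lambda r^2)^{-2}.
\]
The norms of the pieces thus sum to $O(R^{-2})$. Now let $\lambda\to\infty$ and then $R\to\infty$. The last assertion follows from the same estimate with $r=1$ and no integration by parts in $y$.
\end{proof}

\subsection{The wave emitted by a $C^2$ submanifold}

Let $H'$ be one of the $H_i$, and let $z_*\in SN^*H'$. Suppose that, along the geodesic of $z_*$, the time $t_*>0$ is neither focal for $H'$ nor conjugate to the starting point. The map sending $(z,t)\in SN^*H'\times\R$ to the base point $x$ of $G^tz$ is then a $C^1$ diffeomorphism near $(z_*,t_*)$. Write $dV_g(x)=D(z,t)\,d\mu(z)\,dt$. As before, $m(z,t)$ counts the focal points in $(0,t]$.

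\begin{lemma}\label{wkb}
Let $f\in C_c^1(H')$ and $A'\in\Psi_h$. If $\WF(A')$ is close enough to $z_*$ and $\supp\widehat\chi$ is close enough to $t_*$, then in $L^2(M)$
\[
\chi(\lambda-P)A'(f\delta_{H'})=\frac1{2\pi}\Big(\frac\lambda{2\pi i}\Big)^{\frac{k-1}2}\Big[e^{i\lambda t}\,\widehat\chi(t)\,\frac{(-i)^{m(z,t)}}{\sqrt{D(z,t)}}\,(\sigma_{A'}f)(z)+o(1)\Big].
\]
\end{lemma}

\begin{proof}
We use the Van Vleck form of the smooth wave kernel at nonconjugate points. It follows from the principal symbol of $e^{-itP}$ \cite{DG} and the identification of the Maslov index with the Morse index \cite{Du}. It states that, modulo $O(h^\infty)$, the kernel of $\chi(\lambda-P)A'$ is
\[
\frac1{2\pi}\Big(\frac\lambda{2\pi i}\Big)^{\frac{n-1}2}e^{i\lambda\ell(x,y)}\Big[(-i)^{m_0}\,\Theta^{-1/2}\,\widehat\chi(\ell)\,\sigma_{A'}(y,\eta)+O_{C^\infty}(\lambda^{-1})\Big].
\]
Here $\ell$ is the length of the geodesic from $y$ to $x$ near the given one, $\eta$ is its initial unit covector, and $m_0$ is its number of conjugate points. The factor $\Theta$ is the volume density in geodesic polar coordinates about $y$.

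Apply Lemma \ref{sp}, with $\Psi$ the restriction of $\ell$ to $M\times H'$. The critical points in $y$ correspond to geodesics normal to $H'$. The kernel of $\ell_{xy}$ is spanned by the direction of the geodesic, so the rank condition holds.

To compute $\Psi_{yy}$, use a parallel orthonormal frame normal to the geodesic. Let $\mathsf C$ and $\mathsf S$ be the matrix Jacobi fields with initial data $(I,0)$ and $(0,I)$. Let $\Pi$ project onto $T_yH'$, and let $\mathsf B$ be the shape operator. We choose its sign so that the $H'$-Jacobi fields are the columns of
\[
Y=\mathsf C\Pi+\mathsf S(\mathsf B\Pi+I-\Pi).
\]
Then $\Theta=|\det\mathsf S|$ and $D=|\det Y|$. The second variation formula gives $\Psi_{yy}=\Pi\mathsf S^{-1}\mathsf C\Pi+\mathsf B$ on $T_yH'$. So $\mathsf S^{-1}Y$ is block triangular with diagonal blocks $\Psi_{yy}$ and $I$. It follows that
\[
\Theta\,|\det\Psi_{yy}|=D\neq0.
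\]
The index form for geodesics from $H'$ to $x$ splits orthogonally into the fields vanishing at both ends and the Jacobi fields. By the Morse index theorem, $m=m_0+\operatorname{ind}\Psi_{yy}$. Substituting these two identities proves the lemma.
\end{proof}

\subsection{Pairing two waves}

Let $H_1$ and $H_2$ be any two of the pieces, possibly equal, and put $X_i=SN^*H_i$. Loops from $X_1$ to $X_2$, and their $J$ and $m$, are defined as in \eqref{tangent}. A geodesic meets $X_i$ only boundedly many times in a unit interval. So by Cauchy--Schwarz and Lemma \ref{cv} below,
\begin{equation}\label{classical}
\int_{X_1}\sum_{s\le t\le s+1}\sqrt J\,|g_1(z)g_2(G^tz)|\,d\mu(z)\lesssim\|g_1\|_{L^2}\|g_2\|_{L^2},
\end{equation}
where the sum is over loops.

\begin{lemma}\label{pair}
Let $\widehat\chi\in C_c^\infty(0,\infty)$ and $f_i\in L^2(H_i)$. Put $w_i=f_i\delta_{H_i}$ and $g_i=\sigma_Af_i$. Then
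\begin{multline*}
\lambda^{1-k}\langle\chi(\lambda-P)Aw_1,Aw_2\rangle\\
=(2\pi)^{-k}\int_{X_1}\sum_t\widehat\chi(t)e^{i\lambda t}(-i)^m\sqrt J\,g_1(z)\overline{g_2(G^tz)}\,d\mu(z)+o(1).
\end{multline*}
\end{lemma}

\begin{proof}
By \eqref{band} and \eqref{classical}, we may assume $f_i\in C_c^1(H_i)$. By partitions of unity, we may replace the two copies of $A$ by operators $A_1$ and $A_2$ with small wave front sets, and assume $\widehat\chi$ is supported near a single time $t_*$. Pieces microlocalized away from $S^*M$ contribute $O(h^\infty)$. Pieces microlocalized away from $N^*H_i$ contribute $o(1)$, by Lemma \ref{tangential} and \eqref{band}. So we may suppose $\WF(A_i)$ is close to a point $z_i^*\in X_i$.

Focal and conjugate times are isolated. So we can choose $s_*>0$, smaller than the injectivity radius and all focal distances of $H_2$, such that $t_*+s_*$ is neither focal nor conjugate for $z_1^*$. By compactness, the partitions can be taken fine enough that Lemma \ref{wkb} applies at $(z_1^*,t_*+s_*)$ and at $(z_2^*,s_*)$. For small $\eta>0$, put
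\[
\chi_1(s)=e^{is_*s}\chi(s),\qquad\chi_2(s)=e^{is_*s}\rho(\eta s)/\rho(0).
\]
Then $\chi_1\overline{\chi_2}\to\chi$ in the Schwartz class as $\eta\to0$. By \eqref{band} and \eqref{classical} again, it suffices to prove the lemma with $\chi_1\overline{\chi_2}$ in place of $\chi$.

The left side is now $\lambda^{1-k}\langle\chi_1(\lambda-P)A_1w_1,\chi_2(\lambda-P)A_2w_2\rangle$. By Lemma \ref{wkb}, up to $o(1)$ it equals
\begin{equation}\label{product}
(2\pi)^{-k-1}\int e^{i\lambda(t_1-t_2)}\,\widehat\chi_1(t_1)\overline{\widehat\chi_2(t_2)}\,\frac{(-i)^{m(z_1,t_1)}}{\sqrt{D_1D_2}}\,g_1(z_1)\overline{g_2(z_2)}\,dV_g(x).
\end{equation}
Here $(z_i(x),t_i(x))$ are the two sets of normal coordinates, and now $g_i=\sigma_{A_i}f_i$. By Gauss' lemma $dt_i=G^{t_i}z_i$, so the functions $t_i$ are $C^2$.

On the open set where $dt_1\ne dt_2$, the function $t_1-t_2$ pushes $L^1$ densities forward to $L^1$ densities. By the Riemann--Lebesgue lemma, this set contributes $o(1)$.

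On the remaining set, $G^{t_1-t_2}z_1=z_2$, and the Hessians of $t_1$ and $t_2$ agree almost everywhere. The graph of $dt_i$ is the flow-out of $X_i$, and its tangent space meets the contact hyperplane in $dG^{t_i}(T_{z_i}X_i)$. So equality of the Hessians is exactly condition \eqref{tangent}. Up to a null set, the remaining set is therefore parametrized by the loops $(z,t)=(z_1,t_1-t_2)$ and the variable $s=t_2$. On it we have
\[
dV_g=D_1\,d\mu(z)\,ds,\qquad D_1=J(z,t)D_2,\qquad m(z_1,t_1)=m(z,t).
\]
The integral in $s$ is $\int\widehat\chi_1(t+s)\overline{\widehat\chi_2(s)}\,ds$, which is $2\pi$ times the Fourier transform of $\chi_1\overline{\chi_2}$ at $t$. So \eqref{product} has the stated form.
\end{proof}

We can now prove Proposition \ref{off zero}. Lemma \ref{tangential}, applied to $\beta(hP)(I-A)$, gives $\||\chi|^{1/2}(\lambda-P)(I-A)\delta_H\|^2=o(\lambda^{k-1})$. Together with \eqref{band}, this yields
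\[
N'*\chi(\lambda)=\langle\chi(\lambda-P)A\delta_H,A\delta_H\rangle+o(\lambda^{k-1}).
\]
Write
\[
\delta_H=\sum_{i\le l}1_{E_i}\delta_{H_i}+r_l\,\delta_H,\qquad\|r_l\|_{L^2(H)}\to0\text{ as }l\to\infty.
\]
Apply Lemma \ref{pair} to each pair of terms in the finite sum, noting that $\sigma_A=1$ on $X$. By \eqref{band} for $H$, the terms involving $r_l$ contribute at most $\lambda^{k-1}(C\|r_l\|+o(1))$. The loops not yet counted contribute $O(\|r_l\|)$ to the integral against $q$, by \eqref{classical} for $X$. Letting $l\to\infty$ finishes the proof. \qed

\section{Proof of Proposition \ref{nice}}\label{NICE}

\begin{lemma}\label{cv}
Let $X_1$ and $X_2$ be $C^1$ submanifolds of $S^*M$ of dimension $n-1$, nowhere tangent to the flow, with continuous positive densities $\mu$. For any Borel function $\varphi\geq0$ on the loops from $X_1$ to $X_2$,
\[
\int_{X_1}\sum_t\varphi(z,t)J(z,t)\,d\mu(z)=\int_{X_2}\ \sum_{(z,t):\,G^tz=z'}\varphi(z,t)\,d\mu(z').
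\]
\end{lemma}

\begin{proof}
Fix a loop $(z_*,t_*)$. Near $G^{t_*}z_*$, the short-time flow-out of $X_2$ is a $C^1$ submanifold. So there is a $C^1$ map $\Pi$ from a neighborhood of this point onto a piece of $X_2$, with $\Pi(G^sz')=z'$ for $z'\in X_2$ and small $s$.

The map $z\mapsto\Pi(G^{t_*}z)$ is a local $C^1$ diffeomorphism from $X_1$ to $X_2$. For each nearby loop $(z,t)$, it sends $z$ to $G^tz$ and has differential $dG^t$ at $z$. Countably many such neighborhoods cover the loops, and the usual change of variables applies in each.
\end{proof}

Summing over the pieces $E_i$, the lemma holds for $X_1=X_2=X$. Hence so does \eqref{classical}, and $|q|([s,s+1])$ is bounded in $s$. Thus \eqref{Qdef} is a tempered distribution.

If $(z,t)$ is a loop, then $(G^tz,s)$ is a loop exactly when $(z,t+s)$ is. In that case $J$ is multiplicative and $m$ is additive. It follows that $\Phi$ is injective and that its iterates list all the loops. Lemma \ref{cv} then gives
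\[
\|U_\zeta^*f\|^2=\int_{\bT<\infty}e^{-2\epsilon\bT}|f|^2\,d\mu,\qquad\zeta=\lambda+i\epsilon.
\]
In particular $\|U_\zeta\|\le e^{-\epsilon t_0}$. For $\epsilon>0$ we have
\[
\sum_{l\geq1}\langle U_\zeta^l1,1\rangle=(2\pi)^k\int_0^\infty e^{i\zeta t}\,dq(t).
\]
We now argue as in \cite[Lemma 1.8.11]{SV}. Since $1=u-U_\zeta^*u$,
\begin{align*}
(2\pi)^k\Big(c+\int e^{i\lambda t-\epsilon|t|}\,dq(t)\Big)&=2\Re\int u\,d\mu-\mu(X)\\
&=\|u\|^2-\|U_\zeta^*u\|^2=\int(1-e^{-2\epsilon\bT})|u|^2\,d\mu\ \geq\ 0.
\end{align*}
Letting $\epsilon\to0$ shows that $F'=c+Q'$ is a positive measure.

Since $q$ vanishes on $(-t_0,t_0)$, we have $F'*\rho=c$ and $F*\rho(\lambda)=c\lambda$. The first identity bounds $F(\lambda+1)-F(\lambda)$. The second then shows that $Q=F-F*\rho$ is bounded. Finally, $c+\int e^{i\lambda t-\epsilon|t|}dq$ is the Poisson integral of $dF$, which gives \eqref{poisson}. \qed

\section{Proof of the results in Sections \ref{implications} and \ref{examples}}

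\subsection{Proof of Corollary \ref{cor}}

(a) Take a sequence satisfying \eqref{admissible} with $|\int f_j\,d\mu|$ bounded below. Let $Vf=\sqrt J\,f\circ\Phi$, with $Vf=0$ where $\bT=\infty$. Then $\|V|f_j|-|f_j|\|\to0$. A weak limit $f$ of the $|f_j|$ satisfies $Vf=f$, $\int f\,d\mu>0$ and $\int\bT f^2\,d\mu\le1$. Take $\varrho=f^2$.

(b) Let $\Gamma$ be the countable group generated by the finite values of $\bT$. Given a sequence satisfying \eqref{admissible}, pass to a subsequence along which $f_j\to f$ weakly and $e^{i\tau_jt}\to\vartheta(t)$ for each $t\in\Gamma$. The character $\vartheta$ extends to $\R$. The operators $U_{\tau_j}$ and their adjoints converge strongly, so $\vartheta(\bT)U_0f=f$, and $\int\bT|f|^2d\mu\le1$.

Conversely, by Kronecker's theorem every character of $\Gamma$ is such a limit with $\tau_j\to+\infty$. So any solution $f$ gives a constant sequence satisfying \eqref{admissible}. The maximum is attained because the supremum in Theorem \ref{constant} is.

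(c) The set $\{(z,t)\in X\times\R:G^tz\in X\}$ is real analytic, and so it is a countable union of connected submanifolds. By the first variation formula, $t$ is constant on each of them. Thus there are only countably many looping times.

For a component $Y$ of $X$, the analytic set $Y\cap G^{-t}X$ is either null or all of $Y$. In the second case $G^tY$ is a component of $X$. So, up to null sets, $\Phi$ is a partial permutation of the components, and $\bT$ is constant on each. The same is true of $m$, because the Morse index is locally constant at the nonfocal times just after $\bT$.

An invariant density $\varrho$ must therefore be nonzero on some cycle of components $Y_0,\dots,Y_{r-1}$. Suppose these are reached from $Y_0$ at times $0=s_0<\dots<s_{r-1}$, with indices $m_l$. Suppose the cycle closes at time $L$ with index $m_*$. For $\tau L\in\pi m_*/2+2\pi\Z$, set $f=e^{-i\tau s_l}i^{m_l}\sqrt\varrho$ on $Y_l$, and $f=0$ elsewhere. Then $U_\tau f=f$.

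The numbers $s_l/L$ are distinct modulo $1$. So the mean of $|\int f\,d\mu|^2$ along this progression of $\tau$ is $\sum_l(\int_{Y_l}\sqrt\varrho\,d\mu)^2>0$. Hence $\kappa>0$ by Theorem \ref{constant}. The converse is (a). \qed

\subsection{Proof of Proposition \ref{smooth ex}}

Let $K\subset\R/\Z$ be a Cantor set of positive measure whose $j$th stage consists of $2^j$ equal intervals $I_v$, $v\in\{0,1\}^j$, separated by gaps $\gtrsim4^{-j}$. Choose smooth functions $\beta_v\geq0$, equal to $1$ near $I_v$ and to $0$ near the other intervals of the same stage, with $\|\beta_v\|_{C^r}\lesssim_r4^{rj}$. Choose a smooth $w_0\geq0$ which vanishes to infinite order on $K$ and has $w_0'\ne0$ almost everywhere off $K$. Given numbers $u_v\in[0,1]$, put
\[
w=1+aw_0+\sum_{j\geq1}2^{-j^2}\sum_{v\in\{0,1\}^j}u_v\beta_v.
\]
This function is smooth, and $w'=w''=0$ on $K$. Off $K$, the sets $\{w'=0\}$ for different $a$ are disjoint up to null sets. So we can fix $a>0$ such that $w'\ne0$ almost everywhere off $K$.

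Give $(\R/\Z)\times(\R/L\Z)$ the metric $dx^2+w(x)^2dy^2$, and let $H=\{y=0\}$. Consider a normal geodesic starting at a point $x$ with $w'(x)\ne0$, lifted to $(\R/\Z)\times\R$. It is vertical again only at a discrete set of nonzero heights $y_1(x),y_2(x),\dots$, which do not depend on $L$. Each function $y_r$ has at most countably many level sets of positive measure. Choose $L$ so that none of these levels lies in $L\Z$. Then the directions off $K$ which return normally to $H$ form a null set.

Over $K$ the normal geodesics are closed, and the curvature $-w''/w$ vanishes along them. There we have
\[
\Phi=\mathrm{id},\qquad J=1,\qquad m=0,\qquad\bT=Lw.
\]
So $1_K$ is an invariant density. Let $\nu$ be the push-forward of normalized Lebesgue measure on $K$ by $w$. Then $q$ is a constant multiple of the sum of the dilates of $\nu$ by the factors $lL$, $l\in\Z\setminus0$.

(i) Let $u_v$ be the last digit of $v$. Then $w$ is injective on $K$, so every set $X\cap G^{-t}X$ with $t\neq0$ is null. For $\tau_j=2\pi2^{j^2}/L$, we have $e^{i\tau_j\bT}\to1$ uniformly on $K$. Theorem \ref{constant}, with $f_j$ a fixed multiple of $1_K$, gives $\kappa>0$.

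(ii) We use a random construction of a standard kind (compare \cite{Ka}). Let the $u_v$ be independent and uniform on $[0,1]$. Fix $\xi$ with $j2^{j^2}\le\xi\le(j+1)2^{(j+1)^2}$, and condition on all the $u_v$ outside stage $j$. Then
\[
\widehat\nu(\xi)=2^{-j}\sum_{v\in\{0,1\}^j}c_ve^{-i\xi2^{-j^2}u_v},\qquad|c_v|\le1.
\]
The terms are independent, and their means have modulus at most $2/j$. By Hoeffding's inequality, $|\widehat\nu(\xi)|>3/j$ has probability at most $4\exp(-2^j/4j^2)$.

This bound is summable over $j$ and over a grid of spacing $1/j$ in each range of $\xi$. Since $\widehat\nu$ is Lipschitz, the Borel--Cantelli lemma gives $\widehat\nu(\xi)\to0$ almost surely. This decay persists when $\nu$ is dilated or multiplied by a test function. So Theorem \ref{zero} applies. \qed

\subsection{Proof of Proposition \ref{rough ex}}

The example uses the Talbot effect: diffraction by a fine grating shifts the spectrum. Fix a small $\eta>0$. Let $s_j$ be a smooth $2\pi$-periodic function with values in $[0,1]$, equal to the square wave $1_{\{\sin x>0\}}$ outside the $2^{-j}\eta$-neighborhood of $\pi\Z$. Choose powers of two $n_j$, with $n_{j+1}/n_j\to\infty$, growing so fast that
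\[
\phi(x)=\pi\sum_{j\geq1}n_j^{-2}s_j(n_jx)
\]
converges in every $C^{1,\alpha}$ with $\alpha<1$, and $|\phi'|\le\eta$. Let $H$ be the graph of $\phi$.

Let $Z_l$ be the set where $\operatorname{dist}(n_jx,\pi\Z)\geq2^{-j}\eta$ for all $j>l$. Its complement has measure $O(2^{-l}\eta)$. On $Z_l$, the function $\phi'$ is the derivative of the $l$th partial sum. So $X$ is covered, up to a null set, by countably many $C^1$ curves, and $H$ has a curvature almost everywhere. The definitions of $J$, $m$ and $Q$, and all of Section \ref{NICE}, apply as they stand. We may take $t_0=1$.

Over $Z_0$, the normal geodesics are vertical circles, with $\Phi=\mathrm{id}$, $\bT=2\pi$, $J=1$ and $m=0$. Since $\Phi$ is injective, $U_\zeta$ splits into a part over $Z_0$ and a part over its complement, and $dF$ splits accordingly. The first part of $dF$ is $\pi^{-1}|Z_0|\sum_{l\in\Z}\delta_l$. The second is a positive measure, and by the last paragraph of Section \ref{NICE} it gives mass $O(\eta)$ to each unit interval. If Theorem \ref{main} held for $H$, we would therefore have
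\begin{equation}\label{gap}
N(l+\tfrac58)-N(l+\tfrac38)\le O(\eta)+o(1)\qquad\text{as the integer }l\to\infty.
\end{equation}

On $Z_0$, however, $e^{in_j^2\phi(x)}=-\sgn(\sin n_jx)+o(1)$. So the period of the eigenfunction $(2\pi)^{-1}e^{i(n_jx+n_j^2y)}$ has modulus
\[
\frac1{2\pi}\Big|\int_0^{2\pi}e^{in_jx}\sgn(\sin n_jx)\,dx\Big|+O(\eta)+o(1)=\frac2\pi+O(\eta)+o(1).
\]
Its frequency is $(n_j^4+n_j^2)^{1/2}=n_j^2+\frac12+o(1)$. For small $\eta$ this contradicts \eqref{gap}. \qed

\end{document}
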